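\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\inv}{^{-1}}
\newcommand{\tG}{\wt G}
\newcommand{\dG}{{}^\vee\wt G}
\newcommand{\dH}{{}^\vee\! H}
\newcommand{\LG}{{}^L\wt G}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tg}{\tilde\gamma}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\iNT}{int}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Contragredient representations of finite covers\\ of real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Does the Chevalley involution still compute the contragredient when the
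group is not linear?

Let $G$ be a connected reductive algebraic group over $\R$. Write $C$ for the
Chevalley involution of its L-group, and $C_W$ for the automorphism of
$W_\R=\langle\C^*,j\rangle$ which inverts $\C^*$ and fixes $j$. Adams and Vogan
\cite[Theorem 1.3]{AV} proved that the L-packets of $G(\R)$ satisfy
\begin{equation}\label{e:AV}
\Pi(\phi)^*=\Pi(C\circ\phi)=\Pi(\phi\circ C_W).
\end{equation}
A refinement to individual representations was conjectured by Prasad \cite{P}
and Kaletha \cite{K1}. Kaletha proved it for tempered representations of
quasisplit real $K$-groups, and of quasisplit $p$-adic symplectic and orthogonal
groups. For semisimple parameters of nonarchimedean groups the first equality
is due to Li \cite{L1} in positive characteristic and to Fargues and Scholze
\cite{FS} in general. These results are about linear groups. A version for
covering groups is asked for in the introductions of \cite{We} and \cite{L1}.
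For the metaplectic group see \cite{L2}.

We extend \eqref{e:AV} to every finite cover of every real reductive group.
A \emph{cover} is a central extension of Lie groups
$$1\to\mu\to\tG\to G(\R)\to1$$
with $\mu$ finite cyclic. (A finite central subgroup acts on an irreducible
representation through a cyclic quotient.) The degree is arbitrary, $G$ need not
be quasisplit, and $\tG$ need not come from an extension by $K_2$ as in
\cite{BD}. Over $\R$ such extensions give only double covers, and not all of
those. If $\zeta$ is a faithful character of $\mu$, a representation is
\emph{$\zeta$-genuine} if $\mu$ acts by $\zeta$.

The dual group $\dG$ is defined by an \emph{admissible lattice} $\Lambda$ of
cocharacters (Definition \ref{d:adm}). Every cover has one. For $G(\R)$ itself
the full cocharacter lattice is admissible, and for a Brylinski--Deligne cover
so is the lattice defining the dual group in \cite{We}. In Sections
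\ref{s:dist} and \ref{s:param} we define an L-group $\LG_\zeta$, and divide the
irreducible admissible $\zeta$-genuine representations into finite L-packets
$\Pi_\zeta(\phi)$. For $G(\R)$ these are the packets of Langlands.

\begin{theorem}\label{t:main}
Let $\tG$ be any cover of $G(\R)$, and $\Lambda$ any admissible lattice.
\begin{enumerate}
\item[(a)] The Chevalley involution and the identity of $\dG$ extend to
isomorphisms $C,\iota\colon\LG_\zeta\to\LG_{\zeta\inv}$ such that, for every
parameter $\phi$,
$$\Pi_\zeta(\phi)^*=\Pi_{\zeta\inv}(C\circ\phi)
 =\Pi_{\zeta\inv}(\iota\circ\phi\circ C_W).$$
\item[(b)] Suppose $|\mu|\le2$, so that $\zeta=\zeta\inv$. Then $C$ is an
involution, and $\iota$ multiplies the nonidentity component of $\LG$ by a
central element $\xi$ of $\dG$. The value of $\xi$ on a cocharacter
$v\in\Lambda$ defined over $\R$ is the square of a lift of $v(-1)$. The identity
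$\Pi(\phi)^*=\Pi(\phi\circ C_W)$ holds for all $\phi$ if and only if all of these
squares are trivial.
\end{enumerate}
\end{theorem}

The case $\mu=1$ is \eqref{e:AV}. For $Mp(2n,\R)$ the dual group is
$Sp(2n,\C)$ and $\xi=-1$, so the theorem recovers the known twist of the
parameter by the sign character.

The proof follows the plan of \cite{AV}. A discrete parameter is determined by
an infinitesimal character and a character of the split center, and the general
case is reduced to this one by induction. On a cover the second invariant has to
be measured against a base point. The main work is to choose base points on all
Cartan subgroups compatibly (Proposition \ref{p:dist}). The use of
distinguished genuine characters as base points is taken from Gan and Gao
\cite{GG}, who treat split Brylinski--Deligne covers. Our construction of them
uses only Cayley transforms and groups of real rank one. Parameters were defined
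earlier for discrete series of quasisplit semisimple Brylinski--Deligne covers
\cite{We}. See also \cite{SZ} for tori and \cite{K2} for covers which reduce to
linear groups.

Now consider single representations. Adams \cite{A2} constructed an involution
$C_\R$ of $G(\R)$ with $\pi^*\simeq\pi\circ C_\R$ for all irreducible $\pi$; see
also \cite{HS}. As explained in \cite[Section 7]{AV}, this implies \eqref{e:AV}.
It extends to all covers, provided the lift is allowed to depend on $\pi$.

\begin{theorem}\label{t:lift}
For every cover $\tG$ and every irreducible admissible representation $\pi$ of
$\tG$, there is an involution $\wt C$ of $\tG$ lifting $C_\R$ such that
$\pi^*\simeq\pi\circ\wt C$.
\end{theorem}

One would like a \emph{dualizing automorphism}, that is, a single automorphism
taking every irreducible $\pi$ to $\pi^*$. This need not exist, and we determine
the groups for which it always does. Let $\overline V$ be the image of $G(\R)$ in
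$\pi_0(G_{\rm ad}(\R))=\prod_i\pi_0(G_i(\R))$, where the $G_i$ are the
$\R$-simple factors of the adjoint group. The \emph{support} of
$v\in\overline V$ is $\{i\mid v_i\ne1\}$.

\begin{theorem}\label{t:class}
Every cover of $G(\R)$ has a dualizing automorphism if and only if $\overline V$
is generated by two elements, possibly trivial, with disjoint supports. In this
case the automorphism can be taken to be an involution lifting $C_\R$.
Otherwise some double cover has no dualizing automorphism.
\end{theorem}

The condition holds if $G(\R)$ has at most two components. It fails for
$GL(2,\R)^3$. Among almost simple groups it fails exactly for the split adjoint
groups of type $D_{2m}$, $m\ge2$. Proposition \ref{p:crit} gives a criterion for
an individual cover.

We prove nothing about nonarchimedean fields, and we do not parametrize the
members of a packet. Some packets are empty, as happens already for tori. We do
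not compare $\LG_\zeta$ directly with the L-groups defined by gerbes in
\cite{We,SZ}. Proposition \ref{p:unique} shows, however, that $\LG_\zeta$ is
forced once the dual group is given.

\section{The Dual Group}\label{s:dual}

We identify $G$ with $G(\C)$ and write $\sigma$ for complex conjugation. Cartan
subgroups are maximal tori defined over $\R$. If $S\subset G$ is defined over
$\R$, then $\wt S$ is the preimage of $S(\R)$ in $\tG$. The symbol $\exp$ always
means the exponential map of $\tG$. The group $G(\R)$ acts on $\tG$ by
conjugation. Since $\mu$ is finite, a connected subgroup which fixes an element
of $G(\R)$ also fixes its lifts.

Let $H$ be a Cartan subgroup, with maximal split subtorus $A_H$. Then $\sigma$
acts on $X_*(H)$, with fixed lattice $X_*(A_H)$. A root is real if
$\sigma\alpha=\alpha$ and imaginary if $\sigma\alpha=-\alpha$. Fix a maximally
split Cartan subgroup $H_0$ and put $A_0=A_{H_0}$. If $M\supset H_0$ is a Levi
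subgroup over $\R$, then $M(\R)=A_0(\R)M(\R)^0$ by \cite[Theorem 14.4]{BT}.

For $y\in X_*(H)$ the element
$$e(y)=\exp\bigl(\pi i(y-\sigma y)\bigr)$$
is a lift of $(y+\sigma y)(-1)$. For a real root $\alpha$ choose real root vectors
with $[X_\alpha,X_{-\alpha}]=\alpha^\vee$, and put
$$Z_\alpha=X_\alpha-X_{-\alpha},\qquad m_\alpha=\exp(\pi Z_\alpha).$$
Then $m_\alpha$ lifts $\alpha^\vee(-1)$, and it is independent of the choice up
to inversion.

Each $\R$-simple factor of the simply connected cover of the derived group has a
connected group of real points. We call it a \emph{factor}, and write $\pi_1$
for its fundamental group. In simply laced types and in type $G_2$ all roots are
called long. We use the following facts (\cite{A1}; see also
\cite[Section 3]{AT}). The group $\pi_1$ is $\Z$ in the Hermitian case, and has
order at most $2$ otherwise. It is nontrivial if and only if some Cartan subgroup
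has a long real root. In that case, the loop generated by $Z_\alpha$ is a
nonsquare in $\pi_1$ if and only if $\alpha$ is long.

For each factor let $n$ be the order of the image of $\pi_1$ in $\mu$. If
$\pi_1=1$ we also allow the choice $n=2$. For a root $\alpha$ of this factor put
$n_\alpha=n/2$ if $\alpha$ is short and $n$ is even, and $n_\alpha=n$ otherwise.
Set
$$\ta=\alpha/n_\alpha,\qquad \ta^\vee=n_\alpha\alpha^\vee .$$
The $\ta^\vee$ form a root system with coroots $\ta$. Let $R$ be the lattice they
span. By the facts just quoted,
\begin{equation}\label{e:loops}
m_\alpha^{2n_\alpha}=1\quad(\alpha\text{ real}),\qquad
e(\tg^\vee)=1\quad(\gamma\text{ imaginary}).
\end{equation}
For noncompact $\gamma$ the second identity is a Cayley transform of the first.
For compact $\gamma$ it holds because $SU(2)$ is simply connected.

\begin{lemma}\label{l:lattice}
For any Cartan subgroup, $R^\sigma$ is generated by $(1+\sigma)R$ and the
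$\ta^\vee$ with $\alpha$ real. Likewise $R^{-\sigma}$ is generated by
$(1-\sigma)R$ and the $\tg^\vee$ with $\gamma$ imaginary.
\end{lemma}

\begin{proof}
Choose a positive system whose nonreal roots are permuted by $-\sigma$. The real
roots span a sublattice $R_1$ generated by simple roots, and $-\sigma$ permutes
the remaining simple roots modulo $R_1$. Therefore
$(R/R_1)^\sigma=(1+\sigma)(R/R_1)$, which gives the first statement. For the
second replace $\sigma$ by $-\sigma$.
\end{proof}

\begin{definition}\label{d:adm}
A $\sigma$-stable sublattice $\Lambda\subset X_*(H_0)$ of finite index is
\emph{admissible} if
\begin{enumerate}
\item[(1)] $\ta^\vee\in\Lambda$ and $\ta(\Lambda)\subset\Z$ for every root $\alpha$;
\item[(2)] for $v\in\Lambda^\sigma$ the lifts of $v(-1)$ are central in $\wt H_0$;
\item[(3)] $e(y)^2=1$ for all $y\in\Lambda$.
\end{enumerate}
The \emph{dual group} $\dG$ is the pinned complex reductive group with character
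lattice $\Lambda$, roots $\ta^\vee$ and coroots $\ta$.
\end{definition}

\begin{lemma}\label{l:exist}
Every cover has an admissible lattice. For the trivial cover $X_*(H_0)$ is
admissible, with all $n=1$. For a Brylinski--Deligne double cover with quadratic
form $Q$ and associated bilinear form $B$, the lattice
$\{y\mid B(y,X_*(H_0))\subset2\Z\}$ is admissible, with
$n_\alpha=2/\gcd(2,Q(\alpha^\vee))$.
\end{lemma}

\begin{proof}
Take $\Lambda=R\oplus2|\mu|X_*(G_{\rm rad})$, where $G_{\rm rad}$ is the maximal
central torus. Only (2) and (3) for $R$ need proof. The $e(y)$ lie in the
identity component of $\wt H_0$, which is central. Conjugation by $\wt H_0$ takes
$m_\alpha$ to $m_\alpha^{\pm1}$, so it fixes $m_\alpha^{n_\alpha}$. Thus (2)
follows from Lemma \ref{l:lattice}. For any root $\gamma$ the element
$e(\gamma^\vee)^2$ lies in the image of $\pi_1$. This gives (3) for $\tg^\vee$
unless $\gamma$ is short and $\pi_1\ne1$. In that case the factor is
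$Sp(2k,\R)$, $Spin(p,q)$ or split $F_4$, every short root of $H_0$ is real or
imaginary, and $e(\tg^\vee)=1$.

The second assertion is clear. In a Brylinski--Deligne cover, if
$v,v'\in X_*(A_0)$, lifts of $v(-1)$ and $v'(-1)$ have commutator
$(-1)^{B(v,v')}$, and a lift of $v(-1)$ has square $(-1)^{Q(v)}$
(\cite[Section 3]{BD}, \cite[Section 2]{GG}). In particular
$m_\alpha^2=(-1)^{Q(\alpha^\vee)}$, so the stated $n_\alpha$ are an allowed
choice. Now (1) follows from $B(\alpha^\vee,y)=Q(\alpha^\vee)\alpha(y)$, and (2)
from the commutator formula. Finally (3) holds because
$Q(y+\sigma y)=2Q(y)+B(y,\sigma y)$ is even.
\end{proof}

Fix an admissible lattice. By (1) it is stable under the Weyl group $W$, and $W$
acts trivially on $\Lambda/R$. So conjugation in $G$ carries it to a well defined
lattice $\Lambda_H\subset X_*(H)$ for each $H$. An element of the center of $\dG$
is a character of $\Lambda/R$, and hence of every $\Lambda_H$. Let $s$ be the
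pinned involution of $\dG$ given by the Galois action on the based root datum.

\section{Distinguished Characters}\label{s:dist}

Fix $\zeta$. For a Cartan subgroup $H$ define
$$D_H=\{(v,g)\in\Lambda_H^\sigma\times\tG\mid g\text{ lifts }v(-1)\}.$$

\begin{lemma}\label{l:central}
If $(v,g)\in D_H$ and $M=\Cent_G(A_H)$, then $g$ is central in $\wt M$.
\end{lemma}

\begin{proof}
After conjugation $A_H\subset A_0$. Use $M(\R)=A_0(\R)M(\R)^0$ and Definition
\ref{d:adm}(2).
\end{proof}

So $D_H$ is an abelian extension of $\Lambda_H^\sigma$ by $\mu$. Define a
homomorphism $N_H\colon\Lambda_H\to D_H$, and elements $d_\alpha\in D_H$ for real
roots $\alpha$, by
$$N_H(y)=(y+\sigma y,e(y)),\qquad d_\alpha=(\ta^\vee,m_\alpha^{n_\alpha}).$$
By \eqref{e:loops}, $d_\alpha$ is well defined and $d_\alpha^2=N_H(\ta^\vee)$.
Let $\rho_i$ and $\tilde\rho_i$ be the half sums of $\gamma$ and of $\tg$ over a
set of positive imaginary roots.

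\begin{proposition}\label{p:dist}
There are an $s$-fixed central element $z\in\dG$ and $\zeta$-genuine characters
$\chi_H$ of the groups $D_H$, compatible with conjugation by $G(\R)$, such that
for all $H$
\begin{equation}\label{e:dist}
\chi_H(N_H(y))=(-1)^{\langle2\rho_i+2\tilde\rho_i,y\rangle}z(y)
\qquad(y\in\Lambda_H).
\end{equation}
\end{proposition}

We need two lemmas. Call a root \emph{exceptional} if it is a short root of a
factor $Sp(2k,\R)$, $k\ge2$, with $4\mid n$. Such roots do not occur for double
covers. Put $t_\alpha=1$ if $n_\alpha$ is even and $\alpha$ is not exceptional,
and $t_\alpha=0$ otherwise.

\begin{lemma}\label{l:sign}
Let $\alpha$ be a real root of $H_0$. If $n_\alpha$ is even and $\ta(v)$ is odd
for some $v\in\Lambda^\sigma$, then $\zeta(m_\alpha^{n_\alpha})=(-1)^{t_\alpha}$.
\end{lemma}

\begin{proof}
If $\alpha$ is long, $m_\alpha^2$ is a nonsquare in a cyclic group of order
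$n_\alpha$, so $m_\alpha^{n_\alpha}$ has order $2$. If $\alpha$ is short then
$4\mid n$, and the factor is $Sp(2k,\R)$ with $k\ge2$ or $Spin(2,2k-1)$ with
$k\ge3$. In the first case the loop generated by $Z_\alpha$ is conjugate into
$SU(k)\subset U(k)$, so $m_\alpha^2=1$, as required. In the second case there is
a short imaginary root $\beta$, and $\gamma=\alpha+\beta$ is a long root. Then
$\ta(v)=2\tg(v)$ is even for all $v\in\Lambda^\sigma$, so this case does not
arise.
\end{proof}

Let $r_H=\sum t_\gamma\tg$, summed over the positive imaginary roots of $H$.
Modulo $2$ it does not depend on the positive system. For a genuine character
$\chi$ of $D_H$ define a character of $\Lambda_H$ by
$$z_H(y)=(-1)^{r_H(y)}\chi(N_H(y)).$$
If $\gamma$ is a simple imaginary root then $r_H(\tg^\vee)=2t_\gamma$. Together
with \eqref{e:loops} this shows that
\begin{equation}\label{e:imag}
N_H(\tg^\vee)=1,\quad r_H(\tg^\vee)\in2\Z,\quad z_H(\tg^\vee)=1
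\qquad(\gamma\text{ imaginary}).
\end{equation}

Let $\alpha$ be a real root of $H$, and let $H'$ be the Cayley transform, with
real Lie algebra $\ker\alpha\oplus\R Z_\alpha$. The Cayley transform identifies
$\Lambda_{H'}$ with $\Lambda_H$, and conjugation on $\Lambda_{H'}$ becomes
$\sigma'=s_\alpha\sigma$. We have $D_{H'}\subset D_H$, so $\chi$ also defines
$z_{H'}$. Let $I$ be the set of imaginary roots $\gamma$ of $H'$ with
$\gamma(\alpha^\vee)>0$. The involution $-s_\alpha$ acts on $I$, and its only
fixed point is $\alpha$. Summing over the orbits of size two, put
$$k(H,\alpha)=t_\alpha+\sum_{\{\gamma,-s_\alpha\gamma\}}t_\gamma\,\tg(\ta^\vee),
\qquad \kappa(H,\alpha)=(-1)^{k(H,\alpha)}\chi(d_\alpha)\inv .$$

\begin{lemma}\label{l:cayley}
We have $z_{H'}(y)=z_H(y)\,\kappa(H,\alpha)^{\ta(y)}$. If $z_H$ is trivial on
$R$, and $\ta(\tg^\vee)$ is odd for some imaginary root $\gamma$ of $H'$, then
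$\kappa(H,\alpha)=1$.
\end{lemma}

\begin{proof}
From $\sigma'y=\sigma y-\alpha(y)\alpha^\vee$ and \eqref{e:loops} we get
$$N_{H'}(y)=\bigl(y+\sigma y-\ta(y)\ta^\vee,\ e(y)m_\alpha^{\pm\alpha(y)}\bigr)
=N_H(y)\,d_\alpha^{-\ta(y)}.$$
The imaginary roots of $H$ are those of $H'$ which are orthogonal to $\alpha$.
Since $\tg-s_\alpha\tg=\tg(\ta^\vee)\ta$, we have, modulo $2$,
$$r_{H'}-r_H\equiv\sum_{\gamma\in I}t_\gamma\tg=k(H,\alpha)\ta .$$
This proves the formula. For the last statement evaluate it at $\ta^\vee$ and
$\tg^\vee$, and apply \eqref{e:imag} to $H'$. We find that both the square and an
odd power of $\kappa(H,\alpha)$ equal $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dist}]
Write $D_0,N_0,r_0$ for the objects attached to $H_0$. Choose positive roots for
$H_0$ compatible with a minimal real parabolic subgroup. Let $L$ run over the
standard Levi subgroups of semisimple real rank one. Each $L$ has at most one
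positive real root $\alpha_L$. The imaginary roots of the corresponding Cayley
transform of $H_0$ are the roots of $L$. Call $\alpha_L$ \emph{special} if
$\ta_L(\tg^\vee)$ is even for every root $\gamma$ of $L$.

\smallskip\noindent\emph{Step 1: the maximally split Cartan subgroup.}
We claim there is a genuine character $\chi$ of $D_0$ with
\begin{equation}\label{e:prescribe}
\chi(N_0(y))=(-1)^{r_0(y)}\ \ (y\in R),\qquad
\chi(d_{\alpha_L})=(-1)^{k(H_0,\alpha_L)}\ \ (\alpha_L\text{ special}).
\end{equation}
Since $D_0$ is abelian, it is enough to show that these conditions are
consistent. Suppose $N_0(y)\prod d_{\alpha_L}^{\,j_L}\in\mu$, where $y\in R$ and
the product is over the special roots. Each nonimaginary simple root $\gamma$
belongs to one $L$, and $\tg^\vee+\sigma\tg^\vee$ lies on the line spanned by the
restricted coroot of $L$. These lines are independent. If $\alpha_L$ is special
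then
$$\tg^\vee+\sigma\tg^\vee=\ta_L(\tg^\vee)\,\ta_L^\vee\in2\Z\ta_L^\vee .$$
So every $j_L$ is even. Now $d_{\alpha_L}^2=N_0(\ta_L^\vee)$, and both conditions
in \eqref{e:prescribe} give this element the value $1$. Hence we may assume all
$j_L=0$. Then $y\in R^{-\sigma}$, and it suffices to show that $N_0(y)=1$ and
that $r_0(y)$ is even. By Lemma \ref{l:lattice} and \eqref{e:imag} we may take
$y=y_1-\sigma y_1$. Then $N_0(y)=(0,e(y_1)^2)=1$ and $r_0(y)=2r_0(y_1)$. This
proves the claim.

Put $z=z_{H_0}$. It is trivial on $R$, and it is $\sigma$-invariant by Definition
\ref{d:adm}(3). So $z$ is an $s$-fixed central element. Moreover
\begin{equation}\label{e:kappa}
\kappa(H_0,\alpha_L)=1\quad\text{for all }\alpha_L .
\end{equation}
This holds by \eqref{e:prescribe} if $\alpha_L$ is special, and by Lemma
\ref{l:cayley} if it is not.

\smallskip\noindent\emph{Step 2: invariance.}
We show that the normalizer of $A_0$ in $G(\R)$ fixes $\chi$. By Lemma
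\ref{l:central} it suffices to treat one representative $w$ of the reflection
belonging to each $L$. Let $(v,g)\in D_0$.

Suppose $L$ has a real root $\alpha=\alpha_L$, and take
$w=\exp(\frac\pi2Z_\alpha)$. Then $g\inv wg$ is $w$ or $w\inv$ according as
$\alpha(v)$ is even or odd. Hence $w\cdot(v,g)=(v,g)\,x$, where
$$x=(-\ta(v)\ta^\vee,u),\qquad
u=\begin{cases}1&\alpha(v)\text{ even},\\ m_\alpha\inv&\alpha(v)\text{ odd}.\end{cases}$$
We must show $\chi(x)=1$. If $\ta(v)$ is even, $x$ is a power of $d_\alpha^2$ and
we are done. Suppose $\ta(v)$ is odd. Every root $\gamma$ of $L$ satisfies
$2\tg(v)=\tg(\ta^\vee)\ta(v)$, so $\tg(\ta^\vee)$ is even. By \eqref{e:kappa},
$\chi(d_\alpha)=(-1)^{t_\alpha}$, and therefore
$$\chi(x)=(-1)^{t_\alpha}\zeta(m_\alpha^{n_\alpha}u).$$
If $n_\alpha$ is even this is $1$ by Lemma \ref{l:sign}. If $n_\alpha$ is odd,
then $t_\alpha=0$ and $g$ inverts $m_\alpha$. As $m_\alpha^2$ is central, we get
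$m_\alpha^4=1$, and then $m_\alpha^2=1$ by \eqref{e:loops}. So again $\chi(x)=1$.

Suppose $L$ has no real root. Then its noncompact simple ideal is
$\mathfrak{so}(2p+1,1)$ with $p\ge1$. A nonimaginary root $\gamma$ of $L$ is
strongly orthogonal to $\sigma\gamma$, and so defines a homomorphism
$SL(2,\C)\to\tG$, which takes $-1$ to $e(\gamma^\vee)$. Let $w$ be the image of
the usual Weyl element. The same computation gives
$$w\cdot(v,g)=(v,g)\,N_0(\tg^\vee)^{-\tg(v)} .$$
The imaginary roots of this ideal have type $D_p$, and the sum of the positive
ones is $(2p-2,\dots,2,0)$. Other imaginary roots are orthogonal to $\gamma$. So
$r_0(\tg^\vee)$ is even and $\chi(N_0(\tg^\vee))=1$.

Any $A_H$ can be conjugated into $A_0$ by $G(\R)$, and this embeds $D_H$ in
$D_0$. Two such conjugations differ by the centralizer of $A_H$ and the
normalizer of $A_0$. So $\chi$ defines a character, still written $\chi$, of
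every $D_H$. These characters are compatible with conjugation and with the
inclusions $D_{H'}\subset D_H$.

\smallskip\noindent\emph{Step 3: the other Cartan subgroups.}
We prove $z_{H'}=z$ by descending induction on $\dim A_{H'}$. If $H'$ is not
maximally split, it has a noncompact imaginary root $\alpha$. It is then the
Cayley transform along $\alpha$ of some $H$ with $z_H=z$. By Lemma
\ref{l:cayley} we are done if $\alpha$ can be chosen so that $\ta(\tg^\vee)$ is
odd for some imaginary root $\gamma$ of $H'$.

Suppose it cannot. For two roots which are neither orthogonal nor proportional,
one of the two Cartan integers is $\pm1$. So the noncompact imaginary roots are
pairwise orthogonal, up to sign. Let $\mathfrak m$ be the simple ideal of the
centralizer of $A_{H'}$ having $\alpha$ as a root, and let
$\pm\alpha_1,\dots,\pm\alpha_p$ be its noncompact roots. Since
$\mathfrak k=[\mathfrak p,\mathfrak p]$ in its Cartan decomposition, every other
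root of $\mathfrak m$ has the form $\pm\alpha_i\pm\alpha_j$. If
$\alpha_i\pm\alpha_j$ and $\alpha_j\pm\alpha_l$ are roots and $i\ne l$, so are
$\alpha_i\pm\alpha_l$. By irreducibility, no two of the $\alpha_i$ are strongly
orthogonal. So $\mathfrak m$ has real rank one.

After conjugation we may therefore assume that $\mathfrak m$ is the noncompact
simple ideal of some $L$, that the Lie algebras of $H$ and $H_0$ have the same
intersection with $\mathfrak m$, and that $\alpha=\alpha_L$. Both $d_\alpha$ and
$k(H,\alpha)$ are computed inside $\mathfrak m$. So
$\kappa(H,\alpha)=\kappa(H_0,\alpha_L)=1$, and $z_{H'}=z$.

\smallskip\noindent\emph{Step 4: exceptional roots.}
If $\gamma$ is not exceptional, then $\gamma+\tg=(n_\gamma+1)\tg$ is congruent to
$t_\gamma\tg$ modulo $2$. So if there are no exceptional roots, $\chi_H=\chi$
satisfies \eqref{e:dist}.

Consider a factor $Sp(2k,\R)$ with exceptional roots. Write
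$\pm f_1,\dots,\pm f_k$ for the $\ta$ with $\alpha$ long. The exceptional $\tg$
are the $\pm f_i\pm f_j$. From each pair $i\ne j$ with $\sigma f_i=\pm f_j$ pick
one index $i$, and put $\tau_H(v)=(-1)^{\sum f_i(v)}$ for $v\in\Lambda_H^\sigma$.
This does not depend on the indices picked, so it is compatible with conjugation.
Each such pair gives one positive exceptional imaginary root. The others occur in
pairs $f_i\pm f_j$, whose sums are even. Hence
$$\tau_H(y+\sigma y)=(-1)^{\sum\tg(y)},$$
the sum being over the positive exceptional imaginary roots of this factor. Let
$\chi_H$ be the product of $\chi$ and the $\tau_H$ for all such factors. Then
\eqref{e:dist} holds.
\end{proof}

We call a family $\chi=\{\chi_H\}$ obtained in this way \emph{distinguished}. The
values prescribed in \eqref{e:prescribe} are signs. Hence if $\chi$ is
distinguished for $\zeta$, with central element $z$, then $\chi\inv$ is
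distinguished for $\zeta\inv$, with central element $z\inv$.

\begin{lemma}\label{l:choice}
If $\chi$ and $\chi'$ are distinguished for $\zeta$, then $\chi'=b\chi$ for a
central element $b$ of $\dG$, and $z'=z\,b\,s(b)$.
\end{lemma}

\begin{proof}
Every real root of $H_0$ is conjugate to some $\alpha_L$ under the restricted
Weyl group. By \eqref{e:prescribe}, \eqref{e:kappa}, Step 2 and Lemma
\ref{l:lattice}, the character $\chi'/\chi$ of $\Lambda^\sigma$ is trivial on
$R^\sigma$. Extend it to a character $b$ of $\Lambda/R$. The formula for $z'$
follows from \eqref{e:dist}.
\end{proof}

\section{L-parameters}\label{s:param}

\begin{definition}
Fix a distinguished $\chi$. The \emph{L-group} is
$\LG_\zeta=\langle\dG,\delta\rangle$, where $\delta$ acts on $\dG$ by $s$ and
$\delta^2=z$. A \emph{parameter} is a continuous homomorphism
$\phi\colon W_\R\to\LG_\zeta$ such that $\phi(\C^*)$ consists of semisimple
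elements and $\phi(j)\notin\dG$. Parameters are taken up to conjugation by $\dG$.
\end{definition}

The group $\tG$ is in Harish-Chandra's class, so the following standard results
apply (\cite{HC}, \cite[Chapter 5]{Wa}, \cite[Section 2]{V}). Every irreducible
admissible $\pi$ is a quotient of a representation parabolically induced from a
relative discrete series representation $\pi_M$ of a Levi subgroup $\wt M$, with
weakly dominant exponent. The pair $(M,\pi_M)$ is unique up to conjugacy, and we
call it the \emph{discrete support} of $\pi$. The discrete support of $\pi^*$ is
$(M,\pi_M^*)$; compare \cite[Section 7]{AV}.

Here $M=\Cent_G(A_H)$ for a Cartan subgroup $H$, unique up to conjugation by
$M(\R)$. The roots of $M$ are the imaginary roots of $H$. The representation
$\pi_M$ has a Harish-Chandra parameter $\lambda\in\mathfrak h^*$, unique up to
the real Weyl group of $M$. It is regular for $M$, and it represents the
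infinitesimal characters of $\pi_M$ and $\pi$. Some weight of $\mathfrak h$ in
$\pi_M$ is congruent to $\lambda+\rho_i$ modulo imaginary roots. For each $H$
there are $\zeta$-genuine $\pi_M$ for which $\lambda$ is regular for $G$.

Let $\pi$ be $\zeta$-genuine, and let $\omega$ be the central character of
$\pi_M$. By Lemma \ref{l:central} we may define a character of
$\Lambda_H^\sigma$ by
\begin{equation}\label{e:sgn}
\sgn_\pi(v)=\omega(g)\,\chi_H(v,g)\inv\qquad((v,g)\in D_H).
\end{equation}

Choose a positive system for $H$ whose nonimaginary roots are permuted by
$\sigma$. This identifies $\Lambda_H$ with the character lattice of the torus
$\dH$ in the pinning of $\dG$. The simple imaginary roots form an $s$-stable set
$S$ of simple roots. We have $\sigma=w_Ss$, where $w_S$ is the long element of
the Weyl group $W_S$.

Write $\dot w\in\dG$ for the Tits representative of $w\in W$. By
\cite[Section 5]{AV}, $\dot w_S$ commutes with $\delta$, and
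\begin{equation}\label{e:tits}
\dot w_S^2(y)=(-1)^{\langle2\tilde\rho_i,y\rangle},\qquad C(\dot w_S)=\dot w_S\inv .
\end{equation}
Here elements of $\dH$ are viewed as characters of $\Lambda_H$, and $C$ is the
Chevalley involution defined by the pinning. Choose $a\in\dH$ extending
$\sgn_\pi$, and put
\begin{equation}\label{e:phi}
\phi_\pi(u)=u^\lambda\,\overline u^{\,\sigma\lambda}\quad(u\in\C^*),\qquad
\phi_\pi(j)=a\,\dot w_S\,\delta .
\end{equation}

\begin{lemma}\label{l:phi}
The formulas \eqref{e:phi} define a parameter, whose conjugacy class depends only
on $\pi$.
\end{lemma}

\begin{proof}
Let $y\in\Lambda_H$. Applying $e(y)$ to a weight vector gives
$$\omega(e(y))=e^{\pi i\langle\lambda-\sigma\lambda,y\rangle}(-1)^{\langle2\rho_i,y\rangle}.$$
By \eqref{e:dist}, \eqref{e:sgn} and \eqref{e:tits},
\begin{equation}\label{e:square}
\phi_\pi(j)^2(y)=a(y+\sigma y)(-1)^{\langle2\tilde\rho_i,y\rangle}z(y)
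=e^{\pi i\langle\lambda-\sigma\lambda,y\rangle}.
\end{equation}
Replacing $y$ by $\sigma y$ fixes the middle term and inverts the last one. So
$\lambda-\sigma\lambda$ is integral on $\Lambda_H$, and $\phi_\pi(u)$ is well
defined. Now \eqref{e:square} says that $\phi_\pi(j)^2=\phi_\pi(-1)$. Since
$\phi_\pi(j)$ acts on $\dH$ by $\sigma$, it conjugates $\phi_\pi(u)$ to
$\phi_\pi(\overline u)$.

Two choices of $a$ differ by an element of $(1-\sigma)\dH$, and so give
$\dH$-conjugate parameters. Each $v\in\Lambda_H^\sigma$ extends to a
$\delta$-invariant character of the Levi subgroup of $\dG$ defined by $S$. Hence
conjugation by $\dot w$, for $w\in W_S$, replaces $\lambda$ by $w\lambda$ without
changing the restriction of $a$ to $\Lambda_H^\sigma$. This takes care of the
choices of $\lambda$ and of the positive imaginary roots.

Finally change the positive system, keeping its imaginary part. The
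identification changes by some $x\in W$ with $xS=S'$ and
$x(w_Ss)x\inv=w_{S'}s$. Since $xw_Sx\inv=w_{S'}$, the element $x$ commutes with
$s$, and so $\dot x$ commutes with $\delta$. Lengths add on both sides of
$xw_S=w_{S'}x$, so $\dot x\dot w_S\dot x\inv=\dot w_{S'}$. Thus $\dot x$
conjugates one parameter to the other.
\end{proof}

\begin{definition}
The \emph{L-packet} $\Pi_\zeta(\phi)$ is the set of irreducible admissible
$\zeta$-genuine representations $\pi$ such that $\phi_\pi$ is conjugate to $\phi$.
\end{definition}

The members of a packet have the same infinitesimal character, so packets are
finite. The representation $\pi$ is tempered if and only if
$\lambda+\sigma\lambda$ is imaginary, that is, if and only if $\phi_\pi$ is
bounded. Replacing $\chi$ by $b\chi$ as in Lemma \ref{l:choice} multiplies
$\sgn_\pi$ by $b\inv$. We identify the new L-group $\langle\dG,\delta'\rangle$
with the old one by
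\begin{equation}\label{e:ident}
\delta'=b\,\delta .
\end{equation}
Then $\phi_\pi$ does not depend on $\chi$.

For the trivial cover and the full lattice we can take $\chi=1$. Then $z=1$ and
$\sgn_\pi(v)=\omega(v(-1))$. Langlands's parameter for $\pi$ also has the form
\eqref{e:phi}, with the same $\lambda$ and the same restriction of $a$ to
$\Lambda_H^\sigma$ \cite[Section 6]{AV}. So in this case we obtain the usual
L-packets.

\begin{proposition}\label{p:unique}
Let $E=\langle\dG,\delta_1\rangle$ be an extension of a group of order two by
$\dG$, in which $\delta_1$ acts by $s$. Suppose that, for every $\zeta$-genuine
$\pi$, the restriction of $\phi_\pi$ to $\C^*$ extends to a parameter with values
in $E$. Then the identity of $\dG$ extends to an isomorphism $\LG_\zeta\simeq E$.
\end{proposition}

\begin{proof}
Take $H$ fundamental, that is, without real roots, and take $\lambda$ regular.
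The image of $j$ in $E$ normalizes $\dH$ and carries $\lambda$ to
$\sigma\lambda$. So it equals $ta\dot w_S\delta_1$ for some $t\in\dH$. Comparing
squares gives $t\sigma(t)\delta_1^2=z$. Thus $t$ is trivial on $(1+\sigma)R$,
which is $R^\sigma$ by Lemma \ref{l:lattice}. Choose a central $b$ which agrees
with $t$ on $\Lambda_H^\sigma$. Then $(b\delta_1)^2=z$, and we send $\delta$ to
$b\delta_1$.
\end{proof}

\section{Contragredient}

Use $\chi$ to define $\LG_\zeta=\langle\dG,\delta\rangle$, and $\chi\inv$ to
define $\LG_{\zeta\inv}=\langle\dG,\delta'\rangle$. Thus $\delta'^{\,2}=z\inv$.
The Chevalley involution commutes with $s$ and inverts the center. So it and the
identity of $\dG$ extend to isomorphisms $C$ and $\iota$ between the two
L-groups, given by
$$C(\delta)=\delta',\qquad\iota(\delta)=\delta'^{\,-1}=z\delta' .$$

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $\phi_\pi$ as in \eqref{e:phi}. The representation $\pi_M^*$ has
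Harish-Chandra parameter $-\lambda$ and central character $\omega\inv$. Use the
same positive system for it. Then $\phi_{\pi^*}(u)=\phi_\pi(u)\inv$ and
$\phi_{\pi^*}(j)=a'\dot w_S\delta'$, where $a'$ is any element of $\dH$ which
agrees with $a\inv$ on $\Lambda_H^\sigma$.

Both $C\circ\phi_\pi$ and $\iota\circ\phi_\pi\circ C_W$ have this restriction to
$\C^*$. By \eqref{e:tits} their values at $j$ are
$$(a\inv\dot w_S^{-2})\,\dot w_S\delta'\qquad\text{and}\qquad(az)\,\dot w_S\delta'.$$
Let $v\in\Lambda_H^\sigma$. Imaginary roots vanish on $v$, so $\dot w_S^2(v)=1$.
Taking $y=v$ in \eqref{e:square} gives $a(v)^2z(v)=1$. Hence both
$a\inv\dot w_S^{-2}$ and $az$ are allowed choices of $a'$. This proves (a).

Suppose $|\mu|\le2$, and regard $\mu$ as a subgroup of $\{\pm1\}$. For
$(v,g)\in D_0$ put $\xi(v)=g^2$. This is a character of $\Lambda^\sigma$. It is
trivial on $(1+\sigma)\Lambda$ by Definition \ref{d:adm}(3), and then on
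$R^\sigma$ by \eqref{e:loops} and Lemma \ref{l:lattice}. Since
$$\Lambda^\sigma\cap\bigl(R+(1+\sigma)\Lambda\bigr)=R^\sigma+(1+\sigma)\Lambda,$$
it extends to a central element $\xi$ with $\xi\,s(\xi)=1$. By \eqref{e:dist},
$$\chi(v,g)^2=\chi(2v,g^2)=\xi(v)z(v).$$
Thus $\chi\inv=b\chi$ with $b=\xi z\inv$. The identification \eqref{e:ident}
becomes $\delta'=\xi\delta\inv$, and so
$$C(\delta)=\xi\delta\inv,\qquad C^2(\delta)=\delta,\qquad\iota(\delta)=\xi\delta .$$

If $\xi$ is trivial on $\Lambda^\sigma$ we may take $\xi=1$, and then $\iota$ is
the identity. Otherwise take $\pi$ with $H=H_0$ and $\lambda$ regular, and put
$\psi=\phi_\pi\circ C_W$. An element conjugating $\psi$ to $\iota\circ\psi$ would
centralize $\psi(\C^*)$, and so lie in $\dH$. This would force
$\xi\in(1-\sigma)\dH$, which is false. So $\pi^*\notin\Pi(\psi)$. This proves (b).
\end{proof}

\section{The Real Chevalley Involution}

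By \cite[Theorem 1.2]{A2} there is an involution $C_\R$ of $G$, defined over
$\R$, which inverts a fundamental Cartan subgroup $H_f$. Put $G^0=G(\R)^0$ and
$V=G(\R)/G^0$, an elementary abelian $2$-group. Let $\tG^1$ be the preimage of
$G^0$ in $\tG$.

\begin{lemma}\label{l:allcartans}
Every Cartan subgroup is $G^0$-conjugate to one which is inverted by $C_\R$.
\end{lemma}

\begin{proof}
Fundamental Cartan subgroups are $G^0$-conjugate. If $H$ has a real root
$\alpha$, we may assume by induction that $C_\R$ inverts the Cayley transform
$H'$. Then $C_\R$ preserves the subalgebra $\mathfrak{sl}(2,\R)$ attached to
$\alpha$ and negates $Z_\alpha$. It has determinant $1$ on this subalgebra, so it
also negates a line orthogonal to $Z_\alpha$. An element of $\exp(\R Z_\alpha)$
carries $\alpha^\vee$ into this line and fixes $\ker\alpha$.
\end{proof}

From now on a \emph{lift} is an automorphism of $\tG$ which covers $C_\R$ and
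inverts $\mu$.

\begin{lemma}\label{l:lifts}
Lifts exist, and they are involutions. If $\wt C$ is a lift, the others are the
maps $g\mapsto f(g)\wt C(g)$, where $f\colon V\to\mu$ is a homomorphism.
\end{lemma}

\begin{proof}
The group $\pi_1(G^0)$ is generated by loops in $H_f(\R)$, so $C_\R$ acts on it
by inversion. Hence there is a unique lift $\wt C$ to $\tG^1$, and it is an
involution.

We may assume that $C_\R$ inverts $H_0$. Then it fixes the $2$-torsion subgroup
$F$ of $A_0(\R)$, and $\tG=\tG^1\wt F$. Choose a basis of $F$ extending a basis
of $F\cap G^0$, and lift it to elements $x_i\in\wt F$. Send $x_i$ to $\wt C(x_i)$
if $x_i\in\tG^1$, and to $x_i\inv$ otherwise, and invert $\mu$. This respects the
relations giving the squares $x_i^2\in\mu$. It respects the commutators, since
these have order at most $2$. So it defines an automorphism of $\wt F$, which
agrees with $\wt C$ on $\wt F\cap\tG^1$. It is an involution because it is
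trivial on $F$ and inverts $\mu$.

By uniqueness, $\wt C$ commutes with the action of $F$ on $\tG^1$. So the two
involutions combine to give one of $\tG$. The last statement is clear.
\end{proof}

Fix a lift $\wt C$. For $\mu=1$ the next result goes back to \cite{A2} and
\cite{HS}.

\begin{proposition}\label{p:eps}
For each $v\in V$ there is $\epsilon(v)\in\mu$, with $\epsilon(v)^2=1$, such that
$\wt C(g)$ is $G^0$-conjugate to $\epsilon(v)g\inv$ for every semisimple
$g\in\tG$ lying over $v$. Necessarily $\epsilon(1)=1$.
\end{proposition}

\begin{proof}
Choose $k$ over $v$ in a maximal compact subgroup $\wt K$, and a maximal torus
$T$ of its centralizer in $\wt K$. Every element of $k\wt K^0$ is
$\wt K^0$-conjugate into $kT$ \cite[Section IV.4]{BtD}. So every elliptic element
over $v$ is $G^0$-conjugate into $\mu kT$.

The centralizer of $T$ in $G$ is connected, so the image of $kT$ lies in a Cartan
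subgroup $H$. By Lemma \ref{l:allcartans} we may assume that $C_\R$ inverts $H$.
Then $\wt C$ inverts $\mu\wt H^0$. So $t\mapsto\wt C(t)t\in\mu$ is constant on
$\mu kT$; call its value $\epsilon(v)$. Since $k^2\in\mu\wt H^0$, we have
$\epsilon(v)^2=1$.

After conjugation by $G^0$, write $g=t\exp X$, where $t\in\mu kT$ and $X$ is a
hyperbolic element of the real Lie algebra $\mathfrak l$ of the centralizer of
$t$. Now $C_\R$ preserves $\mathfrak l$ and negates a Cartan subalgebra of it. So
$C_\R X$ and $-X$ are conjugate under the adjoint group of $\mathfrak l_\C$. They
are then conjugate under the connected real group, because a closed chamber for
the restricted roots lies in a closed chamber for the complex roots. This
connected group centralizes $t$. Hence
$\wt C(g)=\epsilon(v)t\inv\exp(C_\R X)$ is conjugate under it to
$\epsilon(v)g\inv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lift}]
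Let $\zeta$ be the character, not necessarily faithful, by which $\mu$ acts on
$\pi$. Put $\pi'=(\pi\circ\wt C)^*$. Characters are determined by their values on
regular elements, and for such $g$ over $v$ we have
\begin{equation}\label{e:char}
\Theta_{\pi'}(g)=\zeta(\epsilon(v))\,\Theta_\pi(g).
\end{equation}
If $\zeta$ is trivial on the $2$-torsion of $\mu$, then $\pi'\simeq\pi$ and we are
done.

In any case $\pi$ and $\pi'$ have semisimple restrictions to $\tG^1$ with the
same character. So $\mathrm{Hom}_{\tG^1}(\pi,\pi')$ is a nonzero
finite-dimensional representation of the abelian group $V$. An eigenvector gives
$\pi'\simeq\pi\otimes\eta$ for a sign character $\eta$ of $V$. If $\zeta$ is
nontrivial on the $2$-torsion of $\mu$, then $\eta=\zeta\circ f$ for some
homomorphism $f\colon V\to\mu$. The lift $f\wt C$ takes $\pi$ to $\pi^*$.
\end{proof}

\section{Dualizing Automorphisms}

Call $v\in V$ \emph{relevant} if, for some Cartan subgroup $H$, it is the image
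of a central element $g$ of $\wt H$. Multiplying $g$ by an element of $\wt H^0$,
we can make it strongly regular. Then no two distinct elements of $\mu g$ are
conjugate. So $\epsilon(v)$ is uniquely determined when $v$ is relevant.

\begin{proposition}\label{p:crit}
The following are equivalent:
\begin{enumerate}
\item[(1)] $\tG$ has a dualizing automorphism;
\item[(2)] some lift of $C_\R$ is dualizing;
\item[(3)] some homomorphism $V\to\mu$ agrees with $\epsilon$ on all relevant
elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $\wt C$ by $f\wt C$ multiplies $\epsilon$ by $f$. So for the
equivalence of (2) and (3) we show that $\wt C$ is dualizing if and only if
$\epsilon=1$ on relevant elements.

Suppose this condition holds, and let $g\in\wt H$ be regular and lie over an
element which is not relevant. Then $g$ is not central in $\wt H$, and
commutators in $\wt H$ have order at most $2$. As $\mu$ is cyclic, $g$ is
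conjugate to $\epsilon g$ for either possible value of $\epsilon$. Hence
$\wt C(g)$ is conjugate to $g\inv$ for all regular $g$, and $\wt C$ is dualizing.

Conversely let $v$ be the image of a central $g\in\wt H$. Induce a
$\zeta$-genuine relative discrete series representation attached to $H$, with
$\zeta$ faithful and $\lambda$ regular for $G$. On $\wt H$ the numerator of its
character is a signed sum, over the real Weyl group, of traces of irreducible
representations of $\wt H$. These have distinct differentials, and their traces
at the central element $g$ are nonzero. So the character of some constituent does
not vanish over $v$. If $\wt C$ is dualizing, \eqref{e:char} gives
$\epsilon(v)=1$.

It remains to deduce (2) from (1). Let $\beta$ be dualizing. By central
characters it inverts $\mu$, so it descends to $G(\R)$. The automorphism
$\beta\circ C_\R$ of $G(\R)$ fixes every irreducible representation. Applying this
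to the algebraic representations, we see that it is algebraic and equal to
$\iNT(x)$ for some $x\in G_{\rm ad}(\R)$. Modifying $x$ by $G(\R)$, we may assume
that it normalizes $H_f$. Since $x$ fixes a representation attached to $H_f$ with
regular $\lambda$, uniqueness of discrete support allows us to assume that it
centralizes $H_f$.

The fundamental Cartan subgroup of $G_{\rm ad}(\R)$ is connected, since $-\sigma$
permutes a basis of its character lattice. So $x$ comes from $G(\R)$, and $\beta$
is a lift composed with an inner automorphism.
\end{proof}

The support of an element of $V$ means the support of its image in $\overline V$.

\begin{lemma}\label{l:mult}
Suppose $v_1,v_2\in V$ have disjoint supports and $v_1v_2$ is relevant. Then
$\epsilon(v_1v_2)=\epsilon(v_1)\epsilon(v_2)$, for any values $\epsilon(v_i)$
having the property in Proposition \ref{p:eps}.
\end{lemma}

\begin{proof}
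Write $G_{\rm ad}=J_1\times J_2$, with $v_i$ supported in $J_i$. Choose a strongly
regular $g$ over $v_1v_2$ which is central in its Cartan subgroup $\wt H$. Since
$G^0$ maps onto $G_{\rm ad}(\R)^0$, the $J_1$-component of $g$ lifts to an element
$g_1\in\wt H$ over $v_1$. Then $g_2=g_1\inv g$ lies over $v_2$ and commutes with
$g_1$.

We have $\wt C(g_i)=\epsilon(v_i)x_ig_i\inv x_i\inv$. We may take $x_i$ in the
connected subgroup with the Lie algebra of $J_i(\R)$, since $g_i$ acts trivially
on the complementary ideal. Then $x_1$ commutes with $g_2$ and $x_2$, and $x_2$
commutes with $g_1$. So $\wt C(g)$ is conjugate by $x_1x_2$ to
$\epsilon(v_1)\epsilon(v_2)g\inv$.
\end{proof}

For $v\in\overline V$ put
$\overline V_v=\{u\in\overline V\mid u_i\in\{1,v_i\}\text{ for all }i\}$.

\begin{lemma}\label{l:image}
For each $v\in\overline V$ there is a Cartan subgroup $H$ such that the image of
$H(\R)$ in $\overline V$ is $\overline V_v$.
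\end{lemma}

\begin{proof}
It suffices to find a Cartan subgroup of each $G_i$ whose image in
$\pi_0(G_i(\R))$ is $\{1,v_i\}$, and to take the preimage of their product. If
$v_i=1$ take a fundamental one. If $|\pi_0(G_i(\R))|=2$ take a maximally split
one.

In the only remaining case $G_i$ is split of type $D_{2m}$, $m\ge2$ (see the
tables in \cite{ATa}). The map $y\mapsto y(-1)$ then identifies the component
group with the coweight lattice modulo the coroot lattice. Take Cayley transforms
of the split Cartan subgroup along the three sets of strongly orthogonal roots
$$\{e_1-e_2,\ e_1+e_2\},\qquad\{e_1-e_2,\ e_3-e_4,\ \dots,\ e_{2m-1}\mp e_{2m}\}.$$
The split cocharacters are the coweights orthogonal to the given set. Besides the
trivial class, these give respectively the vector class and each of the two spin
classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
Let $Z$ be the center of $G$. The kernel of $V\to\overline V$ is the image of
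$Z(\R)$.

Assume $\overline V$ is generated by two elements with disjoint supports, and let
$\tG$ be any cover. The centralizer of $\wt Z$ contains $\tG^1$, so it is the
preimage of a subgroup $V'\subset V$. Since $\wt Z\subset\wt H$ for all $H$,
every relevant element lies in $V'$. The kernel $V'_0$ of $V'\to\overline V$ is
the image of the center of $\wt Z$. On this center $x\mapsto\wt C(x)x$ is a
homomorphism. So $\epsilon$ is a homomorphism on $V'_0$. Moreover, for
$u\in V'_0$ and $v\in V'$, the product $\epsilon(u)\epsilon(v)$ is an allowed
value of $\epsilon(uv)$.

The image of $V'$ in $\overline V$ is again generated by two elements with
disjoint supports. So $V'=V'_0\times\langle v_1\rangle\times\langle v_2\rangle$,
where $v_1$ and $v_2$ have disjoint supports and may be trivial. Choose a
homomorphism $f\colon V\to\mu$ which agrees with $\epsilon$ on $V'_0$, $v_1$ and
$v_2$. By Lemma \ref{l:mult} it agrees with $\epsilon$ on all relevant elements.
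By Proposition \ref{p:crit} some lift is dualizing.

Now assume the condition fails. Given a quadratic form
$q\colon\overline V\to\{\pm1\}$, let $E$ be a central extension of $\overline V$
by $\{\pm1\}$ whose squaring map is $q$. Put $\tG=G(\R)\times_{\overline V}E$ and
$\wt C=C_\R\times1$. By Proposition \ref{p:eps} for $G(\R)$, we may take
$\epsilon$ to be the pullback of $q$.

Suppose $v\in\overline V$ is orthogonal to $\overline V_v$ for the bilinear form
of $q$. Then by Lemma \ref{l:image} all of its preimages in $V$ are relevant.
This applies to $v=1$, so a homomorphism as in Proposition \ref{p:crit}(3) must
factor through $\overline V$. It also applies to the \emph{minimal} elements,
meaning those $v\ne1$ with $\overline V_v=\{1,v\}$.

If $u\in\overline V_v$, then $u$ and $uv$ have disjoint supports. So every element
of $\overline V$ is a product of minimal elements with disjoint supports. There
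are two cases.

First suppose the minimal elements are linearly dependent. Take a shortest
relation $v_1\cdots v_k=1$; then $k\ge3$. Extend $v_1,\dots,v_{k-1}$ to a basis,
with coordinates $x_i$, and let $q=(-1)^{x_1x_2}$. Then $q(v_i)=1$ for $i<k$ and
$q(v_k)=-1$. So Proposition \ref{p:crit}(3) fails.

Otherwise the minimal elements form a basis $v_1,\dots,v_k$. Their supports are
pairwise disjoint, because $v_iv_j$ has only one expression as a product of
distinct minimal elements. By our assumption $k\ge3$. Let
$q=(-1)^{x_1x_2+x_1x_3+x_2x_3}$ and $v=v_1v_2v_3$. Then $v$ is orthogonal to
$\overline V_v=\langle v_1,v_2,v_3\rangle$. We have $q(v_i)=1$ for all $i$, while
$q(v)=-1$. So Proposition \ref{p:crit}(3) fails again.

In both cases the double cover $\tG$ has no dualizing automorphism.
\end{proof}

\end{document}
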